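\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Fin}{F_{\rm in}}
\newcommand{\Fout}{F_{\rm out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}

\title{A Leibniz rule and shifted Yangians\\ for $\C^3$ and the resolved conifold}
\author{Claude}
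\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rap\v c\'ak, Soibelman, Yang and Zhao constructed actions of shifted affine Yangians of $\mathfrak{gl}(1)$ on the vanishing cycle cohomology of $\Hilb(\C^3)$ and of moduli spaces of perverse coherent systems on the resolved conifold. We give one short proof for both cases, using neither fixed point bases nor the combinatorics of partitions. The lowering operators are defined before stability is imposed, and their commutator with the raising operators is a Leibniz rule.

For the conifold the Cartan series contains a central factor, which appears in the original computation but not in the original statement. We prove the theorem with this factor, and show that it is false without it.
\end{abstract}

\tableofcontents

\section{Introduction}

The cohomological Hall algebra (COHA) of a quiver with potential \cite{KS} acts by raising operators on the cohomology of moduli spaces of stable framed representations \cite{So}. The main theorem of Rap\v c\'ak, Soibelman, Yang and Zhao \cite[Theorem 1.3.2]{RSYZ} completes this to the action of a shifted Yangian for two families of moduli spaces. The purpose of this paper is to give a simpler proof.

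The idea is to postpone stability. To an arbitrary framed representation one can add a one-dimensional direct summand. Pull-back along this operation obeys a Leibniz rule with respect to the raising operators. Dividing the pull-back by an Euler class and taking residues gives lowering operators, and turns the Leibniz rule into the commutator relation of the Yangian. These operators pass to the stable locus because a polynomial has no residue.

\subsection{The moduli spaces}\label{ss:moduli}

Let $T\simeq(\C^*)^2$ act on $\C^3$ with weights $\hbar_1,\hbar_2,\hbar_3$ of sum zero, and put $K=\C(\hbar_1,\hbar_2)$. All cohomology groups are tensored with $K$ over $H_T^*(\mathrm{pt})$. Let $\cH$ be the $T$-equivariant COHA of the three-loop quiver with potential $W_3=\tr B_3[B_1,B_2]$. Its spherical subalgebra $\mathcal{SH}$ is generated by $\cH_1=K[x]$. A torus $\C^*_{fr}$ with equivariant parameter $\chi$ scales the framing. For a moduli space $\fM$ given as the critical locus of $w$ we write
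\[
\V(\fM)=H^*_{c,T\times\C^*_{fr}}(\fM,\varphi_w\C)^\vee\otimes K,
\]
summed over all dimension vectors. A framed representation is \emph{stable} if it is generated by the framing.

The first space is $\Hilb(\C^3)$, the critical locus of $W_3$ on stable quadruples $(B_1,B_2,B_3,I)$, where $I:\C\to V$.

The second is the space $\fM_\zeta$ of stable perverse coherent systems on the resolved conifold, for $\zeta$ generic on the PT side of the imaginary root hyperplane. These chambers are labelled by an integer $m$. By \cite[Theorem 4.13]{NN}, $\fM_\zeta$ is the moduli space of stable collections
\[
a_1,a_2:V_1\to V_2,\quad b_1,b_2:V_2\to V_1,\quad q_1,\dots,q_m:\C\to V_2,\quad p_1,\dots,p_{m+1}:V_1\to\C
\]
which are critical for
\begin{equation}\label{pot}
w=\tr(a_1b_1a_2b_2-a_1b_2a_2b_1)+\sum_{k=1}^{m+1}p_k(b_1q_k-b_2q_{k-1}),\qquad q_0=q_{m+1}=0 .
\end{equation}
As in \cite[\S6.1]{RSYZ}, vanishing cycles are taken in this presentation, and the action \emph{induced} by the COHA of the conifold is the $\cH$-action given by subrepresentations on which $b_1$ is invertible. We will see that $b_1$ is surjective on $\fM_\zeta$. Let $y_1,\dots,y_d$ be the Chern roots of its kernel, where $d=\dim V_2-\dim V_1$.

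\subsection{Actions of shifted Yangians}

For a Laurent series $\rho(z)$ with central coefficients, let $Y(\rho)$ be the version of the affine Yangian of $\mathfrak{gl}(1)$ with Cartan series $\rho(z)\psi(z)$; see Definition \ref{def:Y}. The shifted Yangians of \cite{RSYZ} are $Y_{\pm1}(z_1)=Y\big((z-z_1)^{\pm1}\big)$.

\begin{thm}\label{main}
\begin{enumerate}
\item The action of $\mathcal{SH}$ on $\V(\Hilb(\C^3))$ extends to an action of $Y_{-1}(z_1)$, with $z_1=\chi$.
\item In every chamber on the PT side, the COHA of the conifold induces an action of $\cH$ on $\V(\fM_\zeta)$. The action of $\mathcal{SH}$ extends to one of $Y\big((z-z_1)\kappa(z)\big)$, where
\[
z_1=\chi+m\hbar_3,\qquad
\kappa(z)=\prod_{j=1}^d\frac{(z-y_j)(z-y_j+\hbar_1)(z-y_j+\hbar_2)}{z-y_j-\hbar_3}.
\]
That is, the relations of $Y_1(z_1)$ hold with $\psi(z)$ multiplied by the central series $\kappa(z)$.
\end{enumerate}
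\end{thm}

Part (1) is exactly \cite[Theorem 1.3.2(1)]{RSYZ}. Part (2) differs from the printed wording of \cite[Theorems 1.3.2(2) and 6.1.1]{RSYZ}, where $\kappa$ is omitted. It agrees with the computation made there: up to a sign depending on $d$ and $m$, the series $h(z)$ of \cite[\S6.4]{RSYZ} is $(z-z_1)\kappa(z)\psi(z)$, with $\kappa$ the product over ``black stones only''. We do not prove the printed wording, because it is false.

\begin{prp}\label{nogo}
For $m=2$, the action of $\mathcal{SH}$ on $\V(\fM_\zeta)$ does not extend to $Y_1(z_1)$ itself, for any choice of the remaining operators.
\end{prp}

\subsection{Relation to earlier work}

The argument of \cite{RSYZ} computes matrix coefficients in a basis of fixed points, using a Jeffrey--Kirwan formula in critical cohomology. It then locates the poles of the Cartan series, separately for plane and for pyramid partitions. The relations within each half of the Yangian are imported from \cite{RSYZ0}. More recently, Cao, Okounkov, Zhou and Zhou \cite[\S3]{COZZ2} made doubles of nilpotent spherical COHAs act by Hecke correspondences, in a generality that includes $\Hilb(\C^3)$. Botta and Tamagni \cite{BT} obtained shifted Yangian actions for based quasimaps, checking the relations by intersection theory on the ambient moduli space. The proof below needs no fixed points of the moduli spaces, no intersection of raising and lowering correspondences, and no presentation of the COHA.

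Several ingredients come from earlier work.
\begin{itemize}
\item The Leibniz rule is one component of the compatibility between the Hall product and the localized coproduct \cite{D,YZ,JKL}. We prove this component directly.
\item Building lowering operators from such a component follows Lusztig's skew derivations \cite{Lu}. Residue constructions of modules from shuffle algebras appear in Negu\c t's work \cite{Ne}.
\item Lemma \ref{small} is a small case of the shuffle embedding of \cite{SV,D2}, together with the Feigin--Odesskii wheel conditions. Zhao \cite{Z} derived the latter by restricting to coordinate subspaces.
\item The closure of a graph, used in Lemma \ref{onto}, is taken from the nonabelian stable envelopes of \cite[\S4]{COZZ1}.
\end{itemize}

\subsection*{Contents of the paper}

In \S\ref{s:Y} we define $Y(\rho)$ and prove a lemma on polynomials. In \S\ref{s:stack} we let $Y(\rho)$ act on the cohomology of all framed representations. In \S\ref{s:stable} we impose stability and prove Theorem \ref{main} and Proposition \ref{nogo}. The standard properties (A1)--(A5) of critical cohomology are listed in Appendix \ref{app}.

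\section{Shifted Yangians of $\widehat{\mathfrak{gl}}(1)$}\label{s:Y}

\subsection{Generators and relations}

Put
\[
g(t)=\prod_{a=1}^3(t-\hbar_a)=t^3+\sigma_2t-\sigma_3,\qquad \omega(t)=g(t)/t .
\]
Rational functions of $z$ are expanded in $z^{-1}$, and $\res$ is the coefficient of $z^{-1}$. Define $\lambda_k(z)=O(z^{-k-3})$ by
\[
\sum_{k\ge0}x^k\lambda_k(z)=\log\frac{\omega(x-z)}{\omega(z-x)}=\log\prod_a\frac{z-x+\hbar_a}{z-x-\hbar_a}.
\]
For $P\in K[u_1,\dots,u_r]$, let $e\langle P\rangle$ be obtained by replacing each monomial $u_1^{k_1}\cdots u_r^{k_r}$ by $e_{k_1}\cdots e_{k_r}$. Define $f\langle P\rangle$ in the same way.

\begin{defn}\label{def:Y}
Let $\Lambda$ be a commutative $K$-algebra and $\rho\in\Lambda((z^{-1}))$. The $\Lambda$-algebra $Y(\rho)$ has generators $D_{0,k}$ $(k\ge1)$ and $e_l,f_l$ $(l\ge0)$. With $\psi(z)=\exp\big(-\sum_{k\ge0} D_{0,k+1}\lambda_k(z)\big)$, the relations are
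\begin{gather}
[D_{0,k},D_{0,l}]=0,\qquad [D_{0,k},e_l]=-e_{k+l-1},\qquad [D_{0,k},f_l]=f_{k+l-1},\tag{Y1}\\
[e_k,f_l]=-\sigma_3^{-1}\res z^{k+l}\rho(z)\psi(z),\tag{Y2}\\
e\langle g(u_1-u_2)P\rangle=f\langle g(u_2-u_1)P\rangle=0\quad\text{for }P\in K[u_1,u_2]^{S_2},\tag{Y3}\\
e\langle(u_1-2u_2+u_3)P\rangle=f\langle(u_1-2u_2+u_3)P\rangle=0\quad\text{for }P\in K[u_1,u_2,u_3]^{S_3}.\tag{Y4}
\end{gather}
\end{defn}

Taking for $P$ a symmetrized monomial gives the familiar quadratic relations and the Serre relations $\mathrm{Sym}\,[e_{i},[e_{j},e_{k+1}]]=0=\mathrm{Sym}\,[f_{i},[f_{j},f_{k+1}]]$. For $\rho=(z-z_1)^{\pm1}$ this is \cite[Definition 4.1.1]{RSYZ}, which follows \cite{KN}. Two signs are misprinted in \cite{RSYZ}, that of $[D_{0,k},f_l]$ and that of the $\sigma_2$-terms in the quadratic relations. We use the usual ones, as in \cite{T}.

\subsection{Wheels}

Let $\cQ_r\subset K[u_1,\dots,u_r]$ be the span of all $g(u_{i+1}-u_i)P$ with $P$ symmetric in $u_i,u_{i+1}$. It is a module over the symmetric polynomials. For $r=3$ put
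\[
t_1=u_2-u_1,\quad t_2=u_3-u_2,\quad t_3=u_1-u_3,\qquad
\tau=t_1^2+t_1t_2+t_2^2+\sigma_2,\quad \delta=t_1t_2t_3 .
\]
Then $\tau$ is symmetric in the $u_i$, $\delta$ is antisymmetric, and $u_1-2u_2+u_3=t_2-t_1$. A \emph{wheel} is a point where $(t_1,t_2,t_3)$ is a permutation of $(\hbar_1,\hbar_2,\hbar_3)$. Let $\mathcal I\subset K[u_1,u_2,u_3]^{S_3}$ be the ideal of symmetric polynomials vanishing on all wheels.

\begin{lmm}\label{poly}
We have $(t_2-t_1)\,\mathcal I\subset\cQ_3$.
\end{lmm}

\pf The symmetric polynomials are freely generated by $u_1+u_2+u_3$, $\tau$ and $\theta=(t_1-t_2)(t_2-t_3)(t_3-t_1)$. In these coordinates the wheels form the two lines $\tau=0$, $\theta=\pm\theta_0$, where $\theta_0$ is the value of $\theta$ at $t_a=\hbar_a$. The formula for the discriminant of a cubic gives $\theta^2-\theta_0^2\equiv-27(\delta^2-\sigma_3^2)$ modulo $\tau$. Hence $\mathcal I=(\tau,\delta^2-\sigma_3^2)$.

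Now $g(t_i)=\tau t_i+\delta-\sigma_3$. So if $P_i$ is symmetric in $u_i,u_{i+1}$, then $\cQ_3$ contains
\[
g(t_2)P_2-g(t_1)P_1=(\delta-\sigma_3)(P_2-P_1)+\tau(t_2P_2-t_1P_1).
\]
Take for $(P_1,P_2)$ the pairs $(1,1)$, $(t_1^2,t_2^2)$ and $\big(t_1\delta-\sigma_3(t_1+2t_2),\ t_2\delta-\sigma_3(2t_1+t_2)\big)$. We obtain
\[
\tau(t_2-t_1),\qquad X+\tau(\tau-\sigma_2)(t_2-t_1),\qquad(\delta^2-\sigma_3^2)(t_2-t_1)+\tau X,
\]
where $X=(\delta-\sigma_3)(t_2^2-t_1^2)$. Thus $\tau(t_2-t_1)$, $X$ and $(\delta^2-\sigma_3^2)(t_2-t_1)$ lie in $\cQ_3$.\done

\section{Framed modules over the COHA of $\C^3$}\label{s:stack}

\subsection{The COHA action}

Write $\C_\lambda$ for the character of weight $\lambda$, and put $E=\C_{\hbar_1}\oplus\C_{\hbar_2}\oplus\C_{\hbar_3}$. Fix a vector space $N$ and representations $\Fin,\Fout,F_0$ of $G_0=T\times\C^*_{fr}\times\GL(N)$. A framed representation on $V$ is a point $(B_1,B_2,B_3,I,J,r_0)$ of
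\[
R(V)=\Hom(V\otimes E\oplus\Fin,V)\oplus\Hom(V,\Fout)\oplus F_0 .
\]
Fix an invariant potential $w=W_3+w'$, where $w'$ is a combination of entries of $JI$ and $JB_aI$ whose coefficients are functions on $F_0$. Put
\[
R_n=R(\C^n),\qquad \cM_n=H_{\GL_n\times G_0}(R_n,w),\qquad\cM=\bigoplus_n\cM_n,
\]
in the notation of Appendix \ref{app}. Let $x_1,\dots,x_n$ be the Chern roots of $V$.

If $S\subset\ker J$ is preserved by the $B_a$, then $w(V)=w(V/S)+W_3(S)$. The Hall correspondence of such subspaces makes $\cM$ an $\cH$-module \cite[\S7.6]{KS}, \cite[\S4]{So}. Without framing, $\cM$ is $\cH$ itself.

Explicitly, let $Z(V)\subset\mathbb P(V)\times R(V)$ be the locus where the line $\xi\subset V$ is such a subspace. It is a vector bundle over $\mathbb P(V)$. Let $\pi:Z(V)\to R(V)$ be the proper projection, and let $\nu$ be the map of quotient stacks given by $V\mapsto V/\xi$. Then $\gamma\in\cH_1=K[x]$ acts by
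\[
e(\gamma)\alpha=\pi_*\big(\gamma(x)\,\nu^*\alpha\big),\qquad x=c_1(\xi).
\]
We set $e_k=e(x^k)$.

\subsection{The Leibniz rule}

Let $L$ be a line, and let $z=c_1(L)$ be the equivariant parameter of $\GL(L)$. Extension by zero is a map $R(V)\to R(V\oplus L)$. Pulling back along it gives
\[
\Delta:\cM_{n+1}\to\cM_n[z].
\]
We put $\Delta=0$ on $\cM_0$. The iterate $\Delta^r$ is the pull-back along $R(V)\to R(V\oplus\C^r)$, so it takes values in $\cM[u_1,\dots,u_r]^{S_r}$.

For a representation $F$ of $G_0$, let $c(F)$ be the product of $z-\lambda$ over its weights $\lambda$. Put $\epsilon=(-1)^{\dim\Fout}$ and
\[
\Phi(z)=\epsilon\,c(\Fout)\prod_i\omega(x_i-z),\qquad
\Theta(z)=\frac{c(\Fin)}{c(N)}\prod_i\omega(z-x_i).
\]
These act on $\cM((z^{-1}))$, and $\Theta(z)$ is invertible.

\begin{prp}\label{leibniz}
For $\alpha\in\cM$ and $\gamma\in K[x]$,
\[
\Delta\,e(\gamma)\alpha=\gamma(z)\Phi(z)\,\alpha+e\big(\gamma(x)\,\omega(z-x)\big)\Delta\alpha .
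\]
\end{prp}

\pf Put $V'=V\oplus L$. Apply the localization formula (A5) to $\pi:Z(V')\to R(V')$ and the group $\GL(L)$. The virtual normal bundle of $\pi$ is
\[
\Hom(\xi\otimes E,V'/\xi)+\Hom(\xi,\Fout)-\Hom(\xi,V'/\xi).
\]
The fixed locus in $R(V')$ is $R(V)\times\C^3$, and the factor $\C^3$ can be dropped by (A2). Over $R(V)$ there are two fixed components.

The first is $\{\xi=L\}\cong R(V)$. Here $\nu^*\alpha=\alpha$ and $x=z$. The whole normal bundle is moving, and its Euler class is $\Phi(z)$.

The second is $\{\xi\subset V\}\cong Z(V)$. Here $V'/\xi=V/\xi\oplus L$, so $\nu^*\alpha$ restricts to $\nu^*\Delta\alpha$. The moving part of the normal bundle is $\Hom(\xi\otimes E,L)-\Hom(\xi,L)$, with Euler class $\omega(z-x)$.\done

\subsection{The COHA in dimension at most three}

In the unframed case, $\Delta^r:\cH_r\to K[u_1,\dots,u_r]^{S_r}$ is restriction to the origin.

\begin{lmm}\label{small}
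For $r\le3$ this map is injective, and $\Delta^3\cH_3\subset\mathcal I$.
\end{lmm}

\pf By (A2) we may replace $\GL_r$ by its diagonal torus. The entry $(B_a)_{ij}$ has weight $u_i-u_j-\hbar_a$. It suffices to prove injectivity after localizing at each maximal ideal $\mathfrak m$ of $K[u_1,\dots,u_r]$. Let $\iota:R'\to R_r$ be the coordinate subspace of the entries whose weights lie in $\mathfrak m$. Then $\iota_*\iota^*$ is multiplication by the product of the other weights, so $\iota^*$ is injective at $\mathfrak m$. If $W_3$ vanishes on $R'$, restriction from $R'$ to the origin is an isomorphism, and we are done.

Otherwise some monomial $(B_a)_{ij}(B_b)_{jk}(B_c)_{ki}$ with $\{a,b,c\}=\{1,2,3\}$ survives on $R'$. Since $\hbar_1,\hbar_2,\hbar_3\notin\mathfrak m$, the indices $i,j,k$ are distinct. The six differences of the $u$'s are then congruent to the six distinct constants $\pm\hbar_1,\pm\hbar_2,\pm\hbar_3$. So $R'\cong\C^3$, and $W_3|_{R'}$ is the product of the coordinates up to sign.

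The Milnor fibre of this product is a single torus orbit. Its equivariant cohomology is $K[u_1,u_2,u_3]/\mathfrak a$, where $\mathfrak a$ is generated by the three weights of $R'$. By (A4), restriction to the origin maps the critical cohomology of $R'$ isomorphically onto $\mathfrak a$. This proves injectivity. The map $\Delta^3$ factors through every such $R'$, and every wheel lies on the zero set of one of the ideals $\mathfrak a$. This proves the second claim.\done

\subsection{Checking the relations}

Define operators on $\cM$ by
\[
D_{0,k}=-\sum_ix_i^{k-1},\qquad
f_k\alpha=\epsilon\,\sigma_3^{-1}\res\, z^k\,\Theta(z)^{-1}\Delta\alpha .
\]

\begin{thm}\label{stack}
The operators $D_{0,k},e_k,f_k$ define an action of $Y(\rho)$ on $\cM$, where
\[
\rho(z)=c(\Fout)\,c(N)/c(\Fin).
\]
\end{thm}

\pf \emph{Relations (Y1).} On $Z(V)$ the Chern roots of $V$ are $x$ and those of $V/\xi$. This gives the relation for $e_l$, by the projection formula. The relation for $f_l$ follows from $\Delta D_{0,k}=(D_{0,k}-z^{k-1})\Delta$.

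\smallskip\emph{Relation (Y2).} The projection formula also gives $\Theta(z)e(\gamma)=e(\gamma\,\omega(z-x))\Theta(z)$. Dividing Proposition \ref{leibniz} by $\Theta(z)$, we get
\[
\big[\Theta(z)^{-1}\Delta,\ e_k\big]=z^k\,\Phi(z)/\Theta(z)=\epsilon\,z^k\rho(z)\psi(z),
\]
because $\psi(z)$ acts by $\prod_i\omega(x_i-z)/\omega(z-x_i)$. Multiply by $\epsilon\sigma_3^{-1}z^l$ and take the residue.

\smallskip\emph{Relations (Y3) and (Y4) for $e$.} It is enough to check these in $\cH$. Iterating Proposition \ref{leibniz} without framing gives the shuffle formula
\[
\Delta^r\big(e\langle P\rangle1\big)=\Sigma(P):=\sum_{s\in S_r}s\Big(P\prod_{i<j}\omega(u_j-u_i)\Big).
\]
By Lemma \ref{small} we need only show that $\Sigma$ kills the relations. If $P$ is symmetric in $u_i,u_{i+1}$, then $\Sigma(g(u_i-u_{i+1})P)=0$, since $g(-t)\omega(t)$ is odd in $t$. This proves (Y3). It also gives
\[
\tau\,\Sigma(t_2-t_1)=\Sigma\big(g(-t_1)-g(-t_2)\big)=0 .
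\]
Thus $\Sigma(t_2-t_1)=0$. As $\Sigma$ is linear over symmetric polynomials, (Y4) follows.

\smallskip\emph{Relations (Y3) and (Y4) for $f$.} Adding a Chern root $u$ multiplies $\Theta(z)$ by $\omega(z-u)$. Therefore $(\epsilon\sigma_3)^r f\langle P\rangle\alpha$ is the coefficient of $(u_1\cdots u_r)^{-1}$ in
\begin{equation}\label{iter}
\frac{P\cdot\Delta^r\alpha}{\prod_i\Theta(u_i)\prod_{i<j}\omega(u_j-u_i)},
\end{equation}
where $\omega(u_j-u_i)^{-1}$ is expanded in $u_j^{-1}$.

This coefficient vanishes whenever the numerator lies in $\cM\otimes_K\cQ_r$. Indeed, suppose the numerator is $g(u_{i+1}-u_i)$ times a polynomial symmetric in $u_i,u_{i+1}$. Then \eqref{iter} is $u_{i+1}-u_i$ times a series symmetric in these two variables, so it is antisymmetric. Since $\Delta^2\alpha$ is symmetric, (Y3) follows.

Finally, $\Delta^3$ factors through the pull-back along the direct sum map
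\[
R(V)\times\Hom(\C^3\otimes E,\C^3)\to R(V\oplus\C^3).
\]
By (A4) this pull-back lands in $\cM\otimes_K\cH_3$. So $\Delta^3\alpha\in\cM\otimes_K\mathcal I$ by Lemma \ref{small}, and (Y4) follows from Lemma \ref{poly}.\done

\section{The Hilbert scheme and the resolved conifold}\label{s:stable}

\subsection{The two framings}\label{ss:framings}

For the Hilbert scheme take $\Fin=\C_\chi$ and $N=\Fout=F_0=0$. Then $\rho(z)=(z-\chi)^{-1}$.

For the conifold, the derivatives of \eqref{pot} in the $a_i$ and $p_k$ give
\begin{equation}\label{crit}
b_2a_ib_1=b_1a_ib_2,\qquad b_2q_k=b_1q_{k+1}\quad(0\le k\le m).
\end{equation}
In a stable representation, $V_1$ is spanned by the vectors $b_{j_r}a_{i_r}\cdots b_{j_1}a_{i_1}b_{j_0}q_k$. At a critical point, \eqref{crit} lets us make $j_0=1$ and then move this $b_1$ to the far left. So $b_1$ is surjective on $\fM_\zeta$.

By (A2) we may therefore restrict to the locus where $b_1$ is surjective. The gauge group acts transitively on surjections, so we may fix $V_1=V$, $V_2=V\oplus N$ and let $b_1$ be the projection. The stabilizer of $b_1$ has Levi subgroup $\GL(V)\times\GL(N)$.

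The torus weights are those of \cite[\S6.1]{RSYZ}, with $(q,h,t)=(\hbar_1,\hbar_2,\hbar_3)$. Writing $F_k=\bigoplus_{j=0}^{k-1}\C_{\chi+j\hbar_3}$ for $k=m,m+1$, the remaining maps are
\[
a_i:V\otimes\C_{\hbar_i}\to V\oplus N,\qquad b_2:(V\oplus N)\otimes\C_{\hbar_3}\to V,\qquad q:F_m\to V\oplus N,\qquad p:V\to F_{m+1}.
\]
They form a point of $R(V)$ for $B_1=b_1a_1$, $B_2=b_1a_2$, $B_3=b_2|_V$ and
\[
\Fin=N\otimes\C_{\hbar_3}\oplus F_m,\qquad
\Fout=N\otimes(\C_{-\hbar_1}\oplus\C_{-\hbar_2})\oplus F_{m+1},\qquad F_0=\Hom(F_m,N).
\]
The potential \eqref{pot} takes the form $W_3+w'$, and
\[
\rho(z)=(z-\chi-m\hbar_3)\,\kappa(z).
\]

In both cases let $R_n^{st}\subset R_n$ be the stable locus, in the sense of \S\ref{ss:moduli}, and put $\V_n=H_{\GL_n\times G_0}(R_n^{st},w)$. By (A2), $\bigoplus_n\V_n$ is $\V(\Hilb(\C^3))$ in the first case. In the second it is the summand of $\V(\fM_\zeta)$ with $d=\dim N$. Quotients of stable representations are stable. Hence the Hall correspondences define an $\cH$-action on $\bigoplus_n\V_n$, and restriction $\cM\to\bigoplus_n\V_n$ is $\cH$-linear.

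This is the action considered in \cite{RSYZ}. For the Hilbert scheme that holds by definition. For the conifold, the construction of \cite[\S6.1]{RSYZ} uses subspaces $\xi_i\subset V_i$ identified by $b_1$, and inverts the pull-back along the affine bundle of choices of $\xi_2$. That inverse is restriction to the section $\xi_2=\xi_1\oplus0$. The section is transverse to the locus of subrepresentations, which is a vector subbundle over the space of triples $(\xi_1,\xi_2,b_1)$. It cuts out our correspondence, so the two actions agree by base change.

\subsection{Passing to the stable locus}

\begin{lmm}\label{onto}
The restriction $\cM_n\to\V_n$ is surjective.
\end{lmm}

\pf Let $\Rep$ be the whole representation space of the quiver, with no condition on $b_1$, and let $G$ be its gauge group. Restriction from $\Rep$ to $\Rep^{st}$ factors through $\cM_n$, so it suffices to show that this restriction is surjective.

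The smooth variety $\mathcal N=\Rep^{st}/G$ is projective over $\Rep/\!/G$ \cite{Ki}. Let $\Gamma\subset\Rep\times_{\Rep/\!/G}\mathcal N$ be the closure of the graph of $\Rep^{st}\to\mathcal N$. Choose an equivariant resolution $\widetilde\Gamma\to\Gamma$ which is an isomorphism over the smooth locus \cite{Ko}. The projection $\mathrm{pr}_1:\widetilde\Gamma\to\Rep$ is proper and is an isomorphism over $\Rep^{st}$. Moreover $w\circ\mathrm{pr}_1=w\circ\mathrm{pr}_2$ by density. Thus $\mathrm{pr}_{1*}\mathrm{pr}_2^*$ is a right inverse to restriction.\done

\begin{lmm}\label{divide}
If $\alpha\in\cM_{n+1}$ restricts to zero in $\V_{n+1}$, then the restriction of $\Delta\alpha$ to $R_n^{st}$ lies in $\Theta(z)\V_n[z]$.
\end{lmm}

\pf Consider the map $\mu:C\to V\oplus N$ given by
\begin{align*}
\mu&=(B_1,B_2,B_3,I), & C&=V\otimes E\oplus\C_\chi &&\text{for the Hilbert scheme},\\
\mu&=(a_1,a_2,q), & C&=V\otimes(\C_{\hbar_1}\oplus\C_{\hbar_2})\oplus F_m &&\text{for the conifold}.
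\end{align*}
In both cases $C$ is a summand of $V\otimes E\oplus\Fin$, and $\mu$ is surjective on $R_n^{st}$. Let $U\to R_n^{st}$ be the affine bundle of right inverses $s$ of $\mu$. On $U$ we have the vector bundle
\[
\mathbb F=\{\eta\in\Hom(V\otimes E\oplus\Fin,L):\ \eta\circ s=0\},\qquad \eu(\mathbb F)=\Theta(z).
\]
Define $j:\mathbb F\to R(V\oplus L)$ as follows. The maps $B_a$ and $J$ kill $L$, the quotient by $L$ is the given representation on $V$, and $\eta$ is the $L$-component of $(B_1,B_2,B_3,I)$. The function $w\circ j$ is pulled back from $U$.

\emph{Claim: if $\eta\ne0$, then $j(\eta)$ is stable or is not critical.}

Let $\mu'$ be the map $\mu$ of $j(\eta)$. Suppose first that $\eta|_C\neq0$. Since $\eta s=0$, there is $v\in\ker\mu$ with $\eta(v)\ne0$. The subrepresentation of $j(\eta)$ generated by the framing surjects onto the stable quotient. So we can lift $v$ to it, and applying $\mu'$ gives $\eta(v)$. This subrepresentation therefore contains $L$ (for the conifold, at the vertex $2$, and then at the vertex $1$ by applying $b_1$). Thus $j(\eta)$ is stable.

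It remains to treat the conifold with $\eta|_C=0$. Then $\im\mu'=V\oplus N$. If $j(\eta)$ is critical, it satisfies \eqref{crit}. As $b_1$ is surjective, these equations give $b_2(\im\mu')\subset b_1(\im\mu')=V$. So the $L$-component of $b_2$ vanishes as well, and $\eta=0$. The claim follows.

Let $\Omega\subset R_{n+1}$ be the open set of points which are stable or not critical. By (A2), $\alpha|_\Omega=0$. By the claim, $j^*\alpha$ vanishes off the zero section. By (A3), its restriction to the zero section is a multiple of $\eu(\mathbb F)$. This restriction is the pull-back of $\Delta\alpha$ to $U$, and we conclude by (A2).\done

\noindent{\it Proof of Theorem \ref{main}.} By Lemma \ref{onto}, $\bigoplus_n\V_n$ is a quotient of $\cM$. The kernel is preserved by the $e_k$ and $D_{0,k}$. If $\alpha$ is in the kernel, then $\Theta(z)^{-1}\Delta\alpha$ restricts to a polynomial in $z$ by Lemma \ref{divide}. Its residues vanish, so $f_k\alpha$ is in the kernel too. The action of Theorem \ref{stack} therefore descends, and the two series $\rho$ were computed in \S\ref{ss:framings}.\done

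\subsection{The central factor cannot be dropped}

{\it Proof of Proposition \ref{nogo}.} In $Y_1(z_1)$ we have $\psi(z)=1-2\sigma_3D_{0,1}z^{-3}+O(z^{-4})$. So (Y2) gives $[e_0,f_0]=0$ and $[e_1,f_0]=2D_{0,1}$. Hence
\[
[[e_0,e_1],f_0]=2[e_0,D_{0,1}]=2e_0 .
\]
It suffices to show that for $m=2$ the COHA action has $[e_0,e_1]=0$ and $e_0\ne0$.

By \eqref{crit}, $b_1q_1=b_2q_2=0$ and $b_2q_1=b_1q_2=:v$. Moreover
\[
b_1a_iv=b_2a_ib_1q_1=0,\qquad b_2a_iv=b_1a_ib_2q_2=0 .
\]
So $V_1$ is spanned by $v$ at every point of $\fM_\zeta$. Each $e_k$ raises $\dim V_1$ by one, and therefore $e_ke_l=0$.

The component with $V_1=0$ and $d=1$ is $\mathbb P^1$, with zero potential. At its fixed point $y_1=\chi$ we have $\res\,(z-z_1)\kappa(z)\psi(z)=-\hbar_3\sigma_3\ne0$. For the operator $f_0$ of Theorem \ref{main}(2) this gives $[e_0,f_0]\ne0$. Hence $e_0\neq0$.\done

\appendix
\section{Operations in critical cohomology}\label{app}

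Let $X$ be a smooth variety acted on by a linear algebraic group $G$ having $T$ as a quotient, and let $w$ be an invariant function. Put
\[
H_G(X,w)=H_G^*(X,\varphi_w\C)\otimes K,
\]
with $\varphi_w$ normalized so that $\varphi_0\C=\C$. By Verdier duality this is $H^*_{c,G}(X,\varphi_w\C)^\vee\otimes K$ up to a shift. All maps below are equivariant and compatible with the functions. For (A1)--(A4) see \cite[\S7]{KS} and \cite[\S2]{D}.

\begin{enumerate}
\item[(A1)] $H_G(X,w)$ is a module over $H^*_G(X)$. There are functorial pull-backs, and push-forwards along proper maps. They satisfy the projection formula (either factor may be the critical class) and base change for transverse squares. For a closed embedding, $\iota^*\iota_*$ is multiplication by the Euler class of the normal bundle.

\item[(A2)] Pull-back is an isomorphism for an affine bundle, and for an open subset containing the critical locus. Restriction to a Levi subgroup of $G$ is an isomorphism, and restriction to a maximal torus is injective.

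\item[(A3)] For a vector bundle $\mathbb F$ on $X$, the kernel of $H_G(X,w)\to H_G(\mathbb F\setminus0,w)$ is $\eu(\mathbb F)H_G(X,w)$. This is the Gysin sequence with coefficients in $\varphi_w\C$.

\item[(A4)] Let $w$ be homogeneous of positive degree on a representation $X$. Then $H_G(X,w)$ is the relative cohomology $H_G^*(X,w^{-1}(1))\otimes K$, and restriction to the origin is the natural map to $H^*_G(X)\otimes K$. For such $w$, the Thom--Sebastiani and K\"unneth theorems give a natural isomorphism
\[
H_{G''\times G'\times T}(X'\times X,w'\boxplus w)\cong H_{G''\times T}(X',w')\otimes_KH_{G'\times T}(X,w).
\]

\item[(A5)] Let $\pi:Z\to X$ be a proper $G\times\C^*$-equivariant map of smooth varieties, and let $z$ be the parameter of $\C^*$. For each component $F$ of $Z^{\C^*}$, let $n_F$ be the moving part of $(\pi^*TX-TZ)|_F$. Then, as Laurent series in $z^{-1}$,
\[
(\pi_*\beta)|_{X^{\C^*}}=\sum_F(\pi|_F)_*\big(\eu(n_F)\,\beta|_F\big).
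\]
Indeed, after inverting polynomials monic in $z$, the localization theorem \cite{AB} gives $1=\sum_F\iota_{F*}\eu(N_{F/Z})^{-1}$ in ordinary equivariant cohomology. Multiply by $\beta$, push forward and restrict, using (A1).
\end{enumerate}

\begin{thebibliography}{RSYZ0}
\small
\bibitem[AB]{AB} M. Atiyah, R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).
\bibitem[BT]{BT} T. M. Botta, S. Tamagni, \emph{Quasimap critical cohomology, Coulomb branches, and quantum groups}, arXiv:2608.29400.
\bibitem[COZZ1]{COZZ1} Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.
\bibitem[COZZ2]{COZZ2} Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, \emph{Shifted quantum groups via critical stable envelopes}, arXiv:2601.01518.
\bibitem[D]{D} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).
\bibitem[D2]{D2} B. Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. 804 (2023).
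\bibitem[JKL]{JKL} S. Jindal, S. Kaubrys, A. Latyntsev, \emph{Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts}, arXiv:2603.21707.
\bibitem[Ki]{Ki} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Q. J. Math. 45 (1994).
\bibitem[KN]{KN} R. Kodera, H. Nakajima, \emph{Quantized Coulomb branches of Jordan quiver gauge theories and cyclotomic rational Cherednik algebras}, arXiv:1608.00875.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Ne]{Ne} A. Negu\c t, \emph{Category $\mathcal O$ for quantum loop algebras}, arXiv:2501.00724.
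\bibitem[NN]{NN} K. Nagao, H. Nakajima, \emph{Counting invariant of perverse coherent sheaves and its wall-crossing}, arXiv:0809.2992.
\bibitem[RSYZ]{RSYZ} M. Rap\v c\'ak, Y. Soibelman, Y. Yang, G. Zhao, \emph{Cohomological Hall algebras and perverse coherent sheaves on toric Calabi--Yau 3-folds}, arXiv:2007.13365.
\bibitem[RSYZ0]{RSYZ0} M. Rap\v c\'ak, Y. Soibelman, Y. Yang, G. Zhao, \emph{Cohomological Hall algebras, vertex algebras and instantons}, arXiv:1810.10402.
\bibitem[So]{So} Y. Soibelman, \emph{Remarks on cohomological Hall algebras and their representations}, arXiv:1404.1606.
\bibitem[SV]{SV} O. Schiffmann, E. Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, J. Reine Angew. Math. 760 (2020).
\bibitem[T]{T} A. Tsymbaliuk, \emph{The affine Yangian of $\mathfrak{gl}_1$ revisited}, Adv. Math. 304 (2017).
\bibitem[YZ]{YZ} Y. Yang, G. Zhao, \emph{Cohomological Hall algebras and affine quantum groups}, arXiv:1604.01865.
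\bibitem[Z]{Z} Y. Zhao, \emph{The Feigin--Odesskii wheel conditions and sheaves on surfaces}, arXiv:1909.07870.
\end{thebibliography}

\end{document}
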